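\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb,dsfont,theorem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof~}}{\hfill$\square$\medskip}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{|#1\rangle\!\langle#2|}
\newcommand{\proj}[1]{\ketbra{#1}{#1}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ox}{\otimes}
\newcommand{\1}{\mathds{1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\qt}{\widetilde\vartheta}
\newcommand{\CE}{C_{\rm 0E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

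\title{Unbounded separations between the Lov\'asz number and the entanglement-assisted zero-error capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lov\'asz number and its quantum version give semidefinite upper bounds on the entanglement-assisted zero-error capacity $\CE$. Wang and Duan showed that the bound can be strict for quantum channels, and Li recently showed the same for classical channels. We prove that no function of $\CE$ bounds the Lov\'asz number in either setting. We construct quantum channels of input dimension $d$ with $\CE=O(\log\log d)$ whose quantum Lov\'asz number is $(1-o(1))d^2$, asymptotically the largest possible value. We construct classical channels with $\CE<4$ and unbounded Lov\'asz number, and classical channels on $n$ bits with $\CE=O(\log n)$ and Lov\'asz number at least $2^{(1/2-\eps)n}$. Finally, we show that two quantum channels with capacities $1$ and at most $1+\eps$ can have arbitrarily large joint capacity.
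\end{abstract}
\maketitle

\section{Introduction}
How much information can a noisy channel carry if the receiver must never make a mistake? Shannon showed that for a classical channel the answer depends only on the confusability graph~\cite{Shannon}. Lov\'asz bounded this zero-error capacity by the logarithm of an efficiently computable number $\vartheta$~\cite{Lovasz}, and Haemers used matrix rank to show that the bound is not always attained~\cite{Haemers}.

Shared entanglement can raise the zero-error capacity~\cite{CLMW,LMMOR}, but the assisted capacity $\CE$ is still at most $\log\vartheta$~\cite{Beigi,DSW}. Duan, Severini and Winter extended this bound to quantum channels by means of the quantum Lov\'asz number $\qt$, and asked whether $\CE=\log\qt$ always holds~\cite{DSW}. Haemers' argument does not decide the question. Its complex version is known to apply to protocols with maximally entangled states and projective measurements~\cite{LZ}, but not to general protocols.

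Wang and Duan gave the first counterexample~\cite{WD}. Using the no-signalling simulation cost of~\cite{DW}, they found qutrit channels with $\CE\le2$ and $4<\qt\le9/2$. Further semidefinite bounds on the no-signalling-assisted capacity were introduced and compared with $\qt$ in~\cite{LiLi}. A continuum of multiplicative bounds for graphs, all at least $\vartheta$, was found in~\cite{MD}.

Very recently Li settled the classical case~\cite{Li}. Li introduced an upper bound based on indefinite Hermitian matrices, showed that it lies below $\vartheta$ on the McLaughlin graph and on the point graphs of the quadrangles $Q^-(5,q)$ with $q\ge3$, and deduced that $\CE$ is not additive. These graphs have Lov\'asz numbers $55$ and $q^3+1$, and independent sets of sizes $22$ and $q^2+1$. They and their strong products therefore still satisfy $\log\vartheta\le\frac32\CE$. This leaves the question whether the Lov\'asz number approximates $\CE$ in any sense.

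In this paper we show that it does not. Our results are the following.
\begin{enumerate}
\item There are quantum channels of input dimension $d$ with $\qt=(1-o(1))d^2$ and $\CE\le2\log\log d+5$. A bounded capacity is compatible with $\qt\ge d^{2-\eps}$ (Theorem~\ref{thm:quantum}). No channel has $\qt>d^2$.
\item The smallest positive capacity, one bit, is compatible with $\qt\ge d$ (Theorem~\ref{thm:onebit}).
\item There are explicit classical channels with $\CE<4$ and $\vartheta\to\infty$ (Theorem~\ref{thm:classical}).
\item There are classical channels with $N$ inputs, $\CE=O(\log\log N)$ and $\vartheta\ge N^{1/2-\eps}$ (Theorem~\ref{thm:cube}).
\item Two quantum channels with capacities $1$ and at most $1+\eps$ can have arbitrarily large joint capacity (Theorem~\ref{thm:joint}).
\end{enumerate}
Here $\eps>0$ is any constant. The capacity bounds in the first four results rest on a trace inequality of Li, which we use to extend the method of~\cite{Li} to quantum channels. The main work is to find channels on which this method gives a small bound, and to prove that their Lov\'asz numbers are large.

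\section{Preliminaries}
All Hilbert spaces are finite-dimensional, and $\cL(A)$ is the space of operators on $A$ with the Hilbert--Schmidt inner product. We write $\|\cdot\|_\infty$ and $\|\cdot\|_1$ for the operator and trace norms, and $\EE$ for a uniform average. Logarithms are binary, and $h$ is the binary entropy function.

A channel with input $A$ and Kraus operators $E_j$ has the non-commutative graph $S=\operatorname{span}\{E_j^\dagger E_k\}$. Every subspace of $\cL(A)$ that contains $\1$ and is closed under adjoints arises in this way~\cite{Duan,DSW}. We may therefore specify a channel by choosing $S^\perp$ to be any adjoint-closed space of traceless operators.

Let $\widetilde\alpha(S)$ be the number of messages that one use of the channel can transmit without error, given an arbitrary shared state. Purifying that state and dilating the encodings gives the following description~\cite{DSW}. The number $\widetilde\alpha(S)$ is the largest $M$ for which there are spaces $A_0,R$, a state $\rho$ on $A_0$ and isometries $U_1,\dots,U_M:A_0\to A\ox R$ with
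\begin{equation}\label{eq:code}
U_m\rho U_{m'}^\dagger\in S^\perp\ox\cL(R)\qquad(m\ne m').
\end{equation}
The capacity is $\CE(S)=\sup_n\frac1n\log\widetilde\alpha(S^{\ox n})$.

The quantum Lov\'asz number is
\begin{equation}\label{eq:theta}
\qt(S)=\sup\{\|\1+T\|_\infty:\ T\in S^\perp\ox\cL(R),\ \1+T\ge0\},
\end{equation}
where $R$ is arbitrary. It is the value of a semidefinite program and satisfies~\cite{DSW}
\begin{equation}\label{eq:DSW}
\CE(S)\le\log\qt(S)\le2\log\dim A.
\end{equation}
By \eqref{eq:theta}, every Hermitian $T\in S^\perp\ox\cL(R)$ with $T\ge-b\1$, $b>0$, gives
\begin{equation}\label{eq:ratio}
\qt(S)\ge1+\lambda_{\max}(T)/b.
\end{equation}

Every graph $G$ is the confusability graph of a classical channel. We call two vertices \emph{distinguishable} if they are distinct and non-adjacent. The corresponding space $S_G^\perp$ is spanned by the operators $\ketbra xy$ with $x,y$ distinguishable, and $\qt(S_G)=\vartheta(G)$~\cite{DSW}. We write $\CE(G)=\CE(S_G)$.

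The next inequality is a form of \cite[Lemma~5]{Li}. We include Li's proof for completeness.

\begin{lemma}[Li]\label{lem:Li}
Let $H$ be Hermitian, and let $L_1,\dots,L_M$ be contractions with $L_mHL_{m'}^\dagger=0$ for $m\ne m'$. Then $\sum_m\tr L_mHL_m^\dagger\le\|H\|_1$.
\end{lemma}
\begin{proof}
For each $m$, take an orthonormal eigenbasis of $L_mHL_m^\dagger$ and apply $L_m^\dagger$ to the eigenvectors with positive eigenvalue. List all the resulting vectors as $u_1,u_2,\dots$, with eigenvalues $\lambda_1,\lambda_2,\dots$. Then $\|u_a\|\le1$ and $\langle u_a,Hu_b\rangle=\lambda_a\delta_{ab}$, so the $u_a$ are linearly independent.

Let $p_a$ be the orthogonal projection of $u_a$ onto the span of its predecessors. We have $\langle p_a,Hu_a\rangle=0$ and $\langle p_a,Hp_a\rangle\ge0$. The orthonormal vectors $v_a=(u_a-p_a)/\|u_a-p_a\|$ thus satisfy
\[
\langle v_a,Hv_a\rangle=\frac{\lambda_a+\langle p_a,Hp_a\rangle}{\|u_a-p_a\|^2}\ge\lambda_a.
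\]
Hence $\sum_m\tr L_mHL_m^\dagger\le\sum_a\lambda_a\le\|H\|_1$.
\end{proof}

\section{An upper bound on the entanglement-assisted zero-error capacity}
We begin with a version of Li's bound for non-commutative graphs.

\begin{proposition}\label{prop:bound}
Let $V_1,\dots,V_r:A\to C$ be operators and $\nu_1,\dots,\nu_r$ real numbers such that
\begin{enumerate}
\item[(a)] $\sum_s\nu_sV_sTV_s^\dagger=0$ for all $T\in S^\perp$,
\item[(b)] $\sum_s\nu_sV_s^\dagger V_s\ge\1_A$,
\item[(c)] $\sum_sV_sV_s^\dagger\le\1_C$.
\end{enumerate}
Then $\CE(S)\le\log\sum_s|\nu_s|$.
\end{proposition}
\begin{proof}
Given a code \eqref{eq:code}, put
\[
H=\sum_s\nu_s\proj s\ox\rho,\qquad L_m=\sum_s\bra s\ox\big((V_s\ox\1_R)U_m\big).
\]
Since $U_mU_m^\dagger\le\1$, condition (c) gives $L_mL_m^\dagger\le\1$. Moreover,
\[
L_mHL_{m'}^\dagger=\sum_s\nu_s(V_s\ox\1_R)U_m\rho U_{m'}^\dagger(V_s^\dagger\ox\1_R).
\]
This vanishes for $m\ne m'$ by (a), and it has trace at least $1$ for $m=m'$ by (b). Lemma~\ref{lem:Li} gives $\widetilde\alpha(S)\le\|H\|_1=\sum_s|\nu_s|$.

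The $n$-fold tensor products of the $V_s$, with the product weights, again satisfy (b) and (c). They satisfy (a) for $S^{\ox n}$, because $(S^{\ox n})^\perp$ is spanned by product operators with a factor in $S^\perp$. Thus $\widetilde\alpha(S^{\ox n})\le(\sum_s|\nu_s|)^n$.
\end{proof}

If all weights are positive and (b) is an equality, this is the simulation-cost bound of~\cite{DW,WD} for the channel whose complementary channel is $\sum_s\nu_sV_s(\cdot)V_s^\dagger$.

It is convenient to group the operators. If a nonzero completely positive map $\cE$ is given by $r$ Kraus operators, we call $r\|\cE(\1)\|_\infty$ its \emph{cost}.

\begin{corollary}\label{cor:cost}
Let $\Lambda=\sum_j\pm\cE_j$, where $\cE_j:\cL(A)\to\cL(C)$ is completely positive with cost $\mu_j$. If $\Lambda$ vanishes on $S^\perp$ and $\tr\Lambda(\sigma)\ge1$ for every state $\sigma$, then
\[
\CE(S)\le2\log\sum_j\sqrt{\mu_j}.
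\]
\end{corollary}
\begin{proof}
Let $p_j=\sqrt{\mu_j}/\sum_i\sqrt{\mu_i}$. Multiply each Kraus operator of $\cE_j$ by $(p_j/\|\cE_j(\1)\|_\infty)^{1/2}$, and give it the weight $\pm\|\cE_j(\1)\|_\infty/p_j$ with the sign that $\cE_j$ has in $\Lambda$. Conditions (a)--(c) hold, and the absolute weights sum to $\sum_j\mu_j/p_j=(\sum_j\sqrt{\mu_j})^2$.
\end{proof}

\section{Maximal gap for quantum channels}
We start from a noiseless channel, for which $S^\perp$ contains every traceless operator, and attach a small second block to each of these operators. The second block is a completely positive image of the first, which keeps $\qt$ large. It is also the resolvent of a map with only four Kraus operators, which makes $\CE$ small.

Fix integers $n,k\ge1$ and $0<\eps\le1/2$, and put $\gamma=1-\eps$. Let
\[
Q=(\CC^2)^{\ox n},\qquad P=Q\ox\CC^k,\qquad A=P\oplus Q,\qquad d=\dim A=(k+1)2^n.
\]
Let $\Psi(X)=\tr_1(X)\ox\1_2/2$ be the channel on $Q$ that discards the first qubit and appends a maximally mixed one. It is unital, has four Kraus operators, and satisfies $\Psi^n(X)=2^{-n}\tr(X)\1$. Define $\cM:\cL(P)\to\cL(Q)$ and $S_{n,k,\eps}$ by
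\begin{align}
\cM(Z)&=\frac\eps k\sum_{l=0}^{n-1}\gamma^{-l-1}\Psi^l(\tr_{\CC^k}Z),\\
S_{n,k,\eps}^\perp&=\{Z\oplus\cM(Z):\ Z\in\cL(P),\ \tr Z=0\}.
\end{align}
This space is adjoint-closed and consists of traceless operators, so it specifies a channel.

We first bound the capacity.

\begin{proposition}\label{prop:qcap}
$\CE(S_{n,k,\eps})\le2\log\big(k+3\sqrt{k/\eps}\big)$.
\end{proposition}
\begin{proof}
Write $X_P$ and $X_Q$ for the diagonal blocks of $X\in\cL(A)$, and set
\[
\Lambda(X)=\tr_{\CC^k}X_P+\frac k\eps\Psi(X_Q)-\frac{k\gamma}\eps X_Q.
\]
Telescoping gives
\[
(\Psi-\gamma\id)\sum_{l=0}^{n-1}\gamma^{-l-1}\Psi^l=\gamma^{-n}\Psi^n-\id.
\]
Since $\Psi^n$ annihilates traceless operators, $\Lambda$ vanishes on $S_{n,k,\eps}^\perp$. For a state $\sigma$ we have $\tr\Lambda(\sigma)=\tr\sigma_P+k\tr\sigma_Q\ge1$. The three terms of $\Lambda$ have costs $k^2$, $4k/\eps$ and $k\gamma/\eps$, so Corollary~\ref{cor:cost} gives the claim.
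\end{proof}

Next we bound the quantum Lov\'asz number from below.

\begin{proposition}\label{prop:qtheta}
$\qt(S_{n,k,\eps})\ge k^24^n/b$, where $b=\max\{1,\gamma^{-n}-1\}$.
\end{proposition}
\begin{proof}
Let $p=k2^n$ and $R\cong P$, and let $\ket\phi\in P\ox R$ be a maximally entangled unit vector. The operator $Z=p^2\proj\phi-\1$ has $\tr_PZ=0$. Hence
\[
T=Z\oplus(\cM\ox\id)(Z)\in S_{n,k,\eps}^\perp\ox\cL(R).
\]
The map $\cM$ is completely positive, and
\[
\cM(\1_P)=\eps\sum_{l=1}^n\gamma^{-l}\,\1_Q=(\gamma^{-n}-1)\1_Q.
\]
Thus $Z\ge-\1$ implies $T\ge-b\1$. Since $\lambda_{\max}(T)\ge p^2-1$, Eq.~\eqref{eq:ratio} gives $\qt\ge1+(p^2-1)/b\ge p^2/b$.
\end{proof}

The two propositions give the separation.

\begin{theorem}\label{thm:quantum}
(i) For every $n\ge1$ there is a quantum channel of input dimension $d=(n+1)2^n$ with
\[
\qt\ge\Big(1-\frac2{n+1}\Big)d^2,\qquad \CE\le2\log\log d+5.
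\]
(ii) For every $0<\eps\le1/2$ and every power of two $d\ge4$ there is a quantum channel of input dimension $d$ with
\[
\qt\ge\tfrac14d^{2-2\eps},\qquad \CE\le4+\log(1/\eps).
\]
\end{theorem}
\begin{proof}
For (i), take $k=n$ and $\eps=1/(2n)$. Then $\gamma^n\ge1/2$, so $b=1$ and $\qt\ge(nd/(n+1))^2$. Also $2^{\CE}\le(1+3\sqrt2)^2n^2<32(\log d)^2$.

For (ii), take $k=1$, so that $d=2^{n+1}$. Then $2^{\CE}\le16/\eps$. Since $\gamma\ge4^{-\eps}$, we have $b\le\gamma^{-n}\le d^{2\eps}$.
\end{proof}

We now consider the smallest positive capacity. If $S\ne\cL(A)$, then $S^\perp$ contains a nonzero Hermitian operator $\Delta$. Write $\Delta=U|\Delta|$ with $U$ unitary. The state $\rho\propto|\Delta|$ and the encodings $\1,U$ satisfy \eqref{eq:code}, so $\CE(S)\ge1$. For $q\ge1$, let
\[
\Delta_q=q\proj0-\sum_{j=1}^q\proj j,\qquad S_q=\Delta_q^\perp\subset\cL(\CC^{q+1}).
\]
This graph appears in~\cite{DSW}, where its capacity was left undetermined.

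\begin{theorem}\label{thm:onebit}
$\CE(S_q)=1$ and $\qt(S_q)\ge q+1$.
\end{theorem}
\begin{proof}
The second claim is \eqref{eq:ratio} with $T=\Delta_q$. For the first we use weights modelled on embezzling states~\cite{vDH,LTW}. Fix $L\ge1$. Let $C$ have an orthonormal basis $\ket z$ indexed by the words over $\{1,\dots,q\}$ of length $1\le|z|\le L$, and set $\ket z=0$ for all other words. For $0\le|z|\le L$ define
\[
V_z=\frac1{\sqrt2}\Big(\ketbra z0+\sum_{j=1}^q\ketbra{jz}j\Big),\qquad \nu_z=\frac2Lq^{-|z|}.
\]
We have $2V_z\Delta_qV_z^\dagger=q\proj z-\sum_j\proj{jz}$. Since $q\nu_{jz}=\nu_z$, the weighted sum of these operators vanishes, which is (a).

The operator $2V_z^\dagger V_z$ is diagonal. Its entry at $0$ is the indicator of $|z|\ge1$, and its other entries are the indicator of $|z|\le L-1$. The words of each length have total weight $2/L$, so (b) holds with equality. Finally, $\sum_zV_zV_z^\dagger=\1_C$. Proposition~\ref{prop:bound} gives $\CE(S_q)\le\log(2+2/L)$, and we let $L\to\infty$.
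\end{proof}

\section{Unbounded gap for classical channels}
Let $n\ge3$. For $u,f\in\FF_2^n$ with $f\cdot u=0$, the matrix $t_{u,f}=I+uf^{\mathsf T}$ is its own inverse. Put
\[
\Omega=\{t_{u,f}:\ f\cdot u=0,\ u_1=f_2=1\}.
\]
These are the transvections whose $(1,2)$ entry is $1$. Let $G_n$ be the graph on $GL_n(\FF_2)$ in which $g$ and $g'$ are distinguishable exactly when $g^{-1}g'\in\Omega$.

We first show that the capacity is bounded. The proof uses a block fitting matrix, as in the fractional Haemers bound~\cite{BC}. Its rank grows with $n$, but its blocks grow at the same rate.

\begin{proposition}\label{prop:ccap}
$\CE(G_n)\le\log(9+4\sqrt2)$.
\end{proposition}
\begin{proof}
Let $\pi(g)\ket v=\ket{gv}$ for $v\in\FF_2^n$. Put $D=2^{n-2}$, and define an isometry $J:\CC^D\to\CC^{4D}$ by
\[
J\ket z=\frac{\ket{0,0,z}+\ket{0,1,z}}{\sqrt2}\qquad(z\in\FF_2^{n-2}).
\]
Take $t=t_{u,f}\in\Omega$. Since $f_2=1$, exactly one of $(0,0,z)$ and $(0,1,z)$ is orthogonal to $f$, and $t$ fixes it. The other is translated by $u$, so its first coordinate becomes $1$. Hence $J^\dagger\pi(t)J=\1_D/2$. The isometries $X_g=\pi(g)J$ therefore satisfy
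\begin{equation}\label{eq:half}
X_g^\dagger X_{g'}=\1_D/2\qquad\text{whenever $g,g'$ are distinguishable.}
\end{equation}

Define two maps by
\[
\cE_1(\ketbra g{g'})=\frac2D\ketbra g{g'}\ox X_g^\dagger X_{g'},\qquad
\cE_2(\ketbra g{g'})=\frac1D\ketbra g{g'}\ox\1_D.
\]
The first has the $4D$ Kraus operators $\sqrt{2/D}\sum_g\proj g\ox X_g^\dagger\ket v$ and satisfies $\cE_1(\1)=(2/D)\1$, so its cost is $8$. The second has $D$ Kraus operators and cost $1$. Their difference preserves the trace, and it vanishes on $S_{G_n}^\perp$ by \eqref{eq:half}. Corollary~\ref{cor:cost} gives $2^{\CE(G_n)}\le(\sqrt8+1)^2$.
\end{proof}

We then show that the Lov\'asz number grows exponentially in $n$.

\begin{proposition}\label{prop:ctheta}
$\vartheta(G_n)\ge1+2^{(n-5)/3}$.
\end{proposition}
\begin{proof}
Identify each group element $t$ with the unitary $\ket g\mapsto\ket{gt^{-1}}$. The Hermitian operator $W=\EE_{t\in\Omega}\,t$ lies in $S_{G_n}^\perp$ and has eigenvalue $1$. It is traceless, so its least eigenvalue is $-\lambda$ for some $\lambda>0$. By \eqref{eq:ratio}, it suffices to prove $\lambda^3\le2^{5-n}$.

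First, we express $W$ through projections. Let $F=\{f\in\FF_2^n:f_2=1\}$ and $e=(1,0,\dots,0)$. For $f\in F$, the map $u\mapsto t_{u,f}$ is a homomorphism on the hyperplane $f^\perp$. Hence
\[
Q_{f,c}=\EE_{u\in f^\perp}(-1)^{c\cdot u}\,t_{u,f}\qquad(c\in\FF_2^n)
\]
is an orthogonal projection, and $Q_{f,c}Q_{f,c'}=0$ unless $c+c'\in\{0,f\}$. The sum of two distinct elements of $F$ is neither $0$ nor $f$. So for all $f\in F$, all $c$ and all unit vectors $\xi$,
\begin{equation}\label{eq:bessel}
\EE_{y\in F}\|Q_{f,c+y}\xi\|^2\le|F|^{-1}=2^{1-n}.
\end{equation}
For each $y\in F$, exactly half of the vectors $u\in y^\perp$ have $u_1=1$. Therefore
\begin{equation}\label{eq:W}
W=\EE_{y\in F}(Q_{y,0}-Q_{y,e}).
\end{equation}

Second, we record a commutation relation. For $f,y\in F$ put
\begin{align}
D_{y,f}&=Q_{y,0}-Q_{y,e}+Q_{y,f}-Q_{y,e+f}\label{eq:D}\\
&=\EE_{u\in y^\perp}\big(1-(-1)^{u_1}\big)\big(1+(-1)^{f\cdot u}\big)\,t_{u,y}.\nonumber
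\end{align}
The first line shows that $\|D_{y,f}\|_\infty\le2$. The second involves only elements $t=t_{u,y}$ with $u_1=1$ and $f\cdot u=0$. Such a $t$ satisfies $f^{\mathsf T}t=f^{\mathsf T}$, so it permutes $f^\perp$. For $v\in f^\perp$ we have
\[
t\,t_{v,f}\,t^{-1}=t_{tv,f},\qquad e\cdot(t^{-1}v)=(e+y)\cdot v.
\]
It follows that $tQ_{f,e}t^{-1}=Q_{f,e+y}$, and thus
\begin{equation}\label{eq:move}
D_{y,f}Q_{f,e}=Q_{f,e+y}D_{y,f}Q_{f,e}.
\end{equation}

Finally, let $\xi$ be a unit vector with $W\xi=-\lambda\xi$, and put $\beta=\EE_{f\in F}\|Q_{f,e}\xi\|^2$. Equation~\eqref{eq:W} gives $\beta\ge\lambda$. Using \eqref{eq:W}--\eqref{eq:move}, and then the Cauchy--Schwarz inequality with \eqref{eq:bessel}, we obtain
\begin{align*}
\lambda\beta&=\big|\EE_f\langle\xi,WQ_{f,e}\xi\rangle\big|\\
&=\big|\EE_{f,y}\langle\xi,(D_{y,f}-Q_{y,f}+Q_{y,e+f})Q_{f,e}\xi\rangle\big|\\
&\le\EE_{f,y}\big(2\|Q_{f,e+y}\xi\|+\|Q_{y,f}\xi\|+\|Q_{y,e+f}\xi\|\big)\|Q_{f,e}\xi\|\\
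&\le4\sqrt{2^{1-n}\beta}.
\end{align*}
Hence $\lambda^3\le\lambda^2\beta\le2^{5-n}$.
\end{proof}

\begin{theorem}\label{thm:classical}
For every $n\ge3$ there is a classical channel with fewer than $2^{n^2}$ inputs such that
\[
\CE<4,\qquad\log\vartheta>(n-5)/3.
\]
In particular, no function of $\CE(G)$ bounds $\vartheta(G)$ for all graphs $G$, provided the function is bounded on $[0,4]$.
\end{theorem}
\begin{proof}
Apply Propositions~\ref{prop:ccap} and~\ref{prop:ctheta}, noting that $9+4\sqrt2<16$.
\end{proof}

The proviso can be dropped. Let $\nu_s,V_s$ be the data that Corollary~\ref{cor:cost} supplies for $G_n$. Adjoin an operator $V_0=0$ with positive weight, so that $\sum_s|\nu_s|=16$. Let $G_n'$ be $G_n$ with $16$ new inputs that are distinguishable from each other and from nothing else. We claim that $\CE(G_n')=4$ exactly, while clearly $\vartheta(G_n')\ge\vartheta(G_n)$.

To see this, write $V_s=\sum_g\proj g\ox\ket{v_{s,g}}$, and on $\operatorname{span}\{\ket s\}\ox\CC^{16}$ put
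\[
H_0=\sum_s\nu_s\proj s\ox\frac{\1_{16}}{16},\qquad
Y_g=\sum_s\ketbra{v_{s,g}}s\ox\1_{16},\qquad Y_i=\1\ox\bra i,
\]
where $i$ runs over the new inputs. These are contractions, $Y_xH_0Y_y^\dagger=0$ for distinguishable $x,y$, and $\|Y_xH_0Y_x^\dagger\|_1\ge1$. The projections $\Pi_x$ onto the ranges of the $Y_x^\dagger$ have the same two properties. By \cite[Eq.~(13) and Theorem~7]{Li}, the existence of such projections implies $\CE(G_n')\le\log\|H_0\|_1=4$. The new inputs achieve this rate.

The Lov\'asz number in Theorem~\ref{thm:classical} is subpolynomial in the number of inputs. If we allow the capacity to grow slowly, it can approach the square root of that number.

Fix $0<\delta<1/4$. For $0<\beta<1/2$ put $\omega(\beta)=\frac12-\sqrt{\beta(1-\beta)}$. Both $\beta$ and $\omega(\beta)$ are rational when $\beta=s^2/(1+s^2)$ with $s$ rational, and these values of $\beta$ are dense. Choose such values $1/2>\beta_1>\dots>\beta_\ell>0$, with $\omega_j=\omega(\beta_j)$, so that
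\begin{equation}\label{eq:mesh}
h(\beta_1)\ge1-\delta,\qquad h(\omega_\ell)\ge1-\delta,\qquad
\frac{\beta_j(1-\beta_j)}{\beta_{j+1}(1-\beta_{j+1})}\le\cosh^2\delta\quad(j<\ell).
\end{equation}
This is done by fixing the two endpoints and then taking a fine subdivision. Let $n$ be such that all $b_j=\beta_jn$ are integers and all $w_j=\omega_jn$ are even integers. Let $G_{n,\delta}$ be the graph on $\FF_2^n$ in which $x,y$ are distinguishable exactly when the Hamming weight $|x+y|$ is one of $w_1,\dots,w_\ell$.

\begin{proposition}\label{prop:cubecap}
$\CE(G_{n,\delta})\le\ell\log(n+1)-\sum_j\log\omega_j$.
\end{proposition}
\begin{proof}
Expand Delsarte's annihilator polynomial~\cite{Delsarte} in characters:
\[
B(z)=\prod_{j=1}^\ell\Big(1-\frac{|z|}{w_j}\Big)=\sum_v\widehat B(v)(-1)^{v\cdot z}.
\]
Since $|z|=\frac n2-\frac12\sum_i(-1)^{z_i}$, the $j$th factor has $n+1$ terms, whose coefficients have total absolute value $1/\omega_j-1$. So at most $(n+1)^\ell$ of the $\widehat B(v)$ are nonzero, and $\sum_v|\widehat B(v)|\le\prod_j\omega_j^{-1}$.

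Let $Z_v\ket x=(-1)^{v\cdot x}\ket x$. The map $\Lambda(T)=\sum_v\widehat B(v)Z_vTZ_v$ multiplies $\ketbra xy$ by $B(x+y)$. It therefore preserves the trace and vanishes on $S_{G_{n,\delta}}^\perp$. Its terms have costs $|\widehat B(v)|$. The claim follows from Corollary~\ref{cor:cost} and the Cauchy--Schwarz inequality.
\end{proof}

Let $A_w$ be the adjacency matrix of the relation $|x+y|=w$. Its eigenvalues are the Krawtchouk values $K_w(a)=\sum_{|z|=w}(-1)^{v\cdot z}$, where $|v|=a$. We use the standard identities
\begin{gather}
K_w(0)=\binom nw,\qquad K_w(n-a)=(-1)^wK_w(a),\qquad\sum_a\binom naK_w(a)^2=2^n\binom nw,\nonumber\\
(n-2w)K_w(a)=(n-a)K_w(a+1)+aK_w(a-1).\label{eq:rec}
\end{gather}
Set
\[
\Gamma(a)=2^{n/2}\binom na^{-1/2},\qquad\psi_w(a)=\binom nw^{-1/2}\frac{K_w(a)}{\Gamma(a)},
\]
so that $|\psi_w(a)|\le1$. The next lemma is a non-asymptotic form of the estimate of consecutive ratios in~\cite{MRRW}.

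\begin{lemma}\label{lem:kraw}
Let $0<w,b<n/2$ be integers with $(n-2w)^2=4b(n-b)$. Then $\psi_w(a)>0$ for $0\le a\le b$. If $1\le a\le b$ and $b(n-b)\le a(n-a)\cosh^2\delta$, then
\[
\psi_w(a)\ge\frac{\exp(-\delta(b-a))}{n+1}.
\]
\end{lemma}
\begin{proof}
For $0\le i\le b$, the quadratic $P_i(x)=(n-i)x^2-(n-2w)x+i$ has real roots. The larger root $x_i$ lies in $(0,1)$. Since $P_i(x_{i+1})=x_{i+1}^2-1<0$, the $x_i$ decrease.

We claim that $K_w(i+1)\ge x_iK_w(i)>0$ for $0\le i<b$. For $i=0$, Eq.~\eqref{eq:rec} gives equality. For $i\ge1$, induction gives $K_w(i-1)\le K_w(i)/x_i$, and then
\[
(n-i)K_w(i+1)\ge(n-2w-i/x_i)K_w(i)=(n-i)x_iK_w(i).
\]
Consequently, for $a\le b$,
\[
\psi_w(a)\ge\varphi(a):=\Big(2^{-n}\binom nw\binom na\Big)^{1/2}\prod_{i<a}x_i>0.
\]

To estimate $\varphi(b)$, let $F_i(x)=x^i(1+x)^{w-n}(1-x)^{-w}$. Its logarithmic derivative is $P_i(x)/(x(1-x^2))$, so $F_i$ increases on $[x_i,1)$. Thus
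\[
F_{i+1}(x_{i+1})\le F_{i+1}(x_i)=x_iF_i(x_i),
\]
and $\prod_{i<b}x_i\ge F_b(x_b)/F_0(x_0)$. Here $x_0=1-2w/n$ and $x_b=\sqrt{b/(n-b)}$, and these satisfy $(1-b/n)(1\pm x_b)^2=1\pm x_0$. Substitution gives
\[
F_0(x_0)=2^{nh(w/n)-n},\qquad F_b(x_b)^2=2^{-nh(b/n)}F_0(x_0).
\]
With $\binom nk\ge2^{nh(k/n)}/(n+1)$, we conclude that $\varphi(b)\ge1/(n+1)$.

For $a\le i<b$ put $y_i=x_i\sqrt{(n-i)/i}$. Then $\varphi(i+1)/\varphi(i)\le y_i$, and $P_i(x_i)=0$ reads
\[
y_i+y_i^{-1}=2\sqrt{\frac{b(n-b)}{i(n-i)}}\le2\cosh\delta.
\]
So $y_i\le\exp\delta$, and $\varphi(a)\ge\exp(-\delta(b-a))\varphi(b)$.
\end{proof}

\begin{theorem}\label{thm:cube}
For fixed $\delta$ and all sufficiently large $n$ as above,
\[
\CE(G_{n,\delta})=O(\log n),\qquad\log\vartheta(G_{n,\delta})\ge\big(\tfrac12-2\delta\big)n.
\]
\end{theorem}
\begin{proof}
The first claim is Proposition~\ref{prop:cubecap}. For the second, we weight the distances so that the positive eigenvalues of each one cover the negative eigenvalues of the later ones. Put
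\[
c_1=\frac1{2\Gamma(b_1)},\qquad c_{j+1}=c_j\,\frac{\exp(-\delta(b_j-b_{j+1}))}{2(n+1)},\qquad
T=\sum_{j=1}^\ell c_j\binom n{w_j}^{-1/2}A_{w_j}.
\]
Then $T\in S_{G_{n,\delta}}^\perp$ and $\sum_{i\ge j}c_i\le2c_j$. The eigenvalues of $T$ are $\lambda(a)=\Gamma(a)\sum_ic_i\psi_{w_i}(a)$. As the $w_i$ are even, it suffices to consider $a\le n/2$.
\begin{itemize}
\item If $b_1\le a\le n/2$, then $\lambda(a)\ge-2c_1\Gamma(a)\ge-1$.
\item If $b_{j+1}\le a\le b_j$, then the terms $c_i\psi_{w_i}(a)$ with $i<j$ are positive. The $j$th term is at least $2c_{j+1}$, by Lemma~\ref{lem:kraw} and \eqref{eq:mesh}. The remaining terms sum to at least $-2c_{j+1}$, so $\lambda(a)\ge0$.
\item If $a\le b_\ell$, then all terms are positive.
\end{itemize}
Hence $T\ge-\1$, and \eqref{eq:ratio} gives $\vartheta(G_{n,\delta})\ge\lambda(0)\ge c_\ell\binom n{w_\ell}^{1/2}$. By \eqref{eq:mesh} and $b_1-b_\ell\le n/2$,
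\[
\log\vartheta(G_{n,\delta})\ge\frac n2\Big(1-2\delta-\frac\delta{\ln2}\Big)-O(\log n).
\]
This proves the claim, since $2+1/\ln2<4$.
\end{proof}

\section{Gap between joint and individual capacities}
Li proved that $\CE$ is not additive~\cite{Li}. The graphs above strengthen this through the familiar pairing of a graph with its complement~\cite{Haemers,Alon}. If $G$ is vertex-transitive with $N$ vertices, then $\vartheta(G)\vartheta(\overline G)=N$~\cite{Lovasz}, and the diagonal is an independent set of size $N$ in the strong product $G\boxtimes\overline G$. Therefore
\[
\CE(G\boxtimes\overline G)\ge\log N\ge\CE(\overline G)+\log\vartheta(G).
\]
Taking $G=G_n$, a classical channel of capacity below four bits can add arbitrarily many bits to the capacity of another. Taking $G=G_{n,\delta}$, the joint capacity can exceed the sum of the two capacities by any factor below $2$.

For quantum channels, both capacities can be essentially minimal. We pair $S_q$ with a channel whose quantum Lov\'asz number is close to $2$. Fix $M\ge2$, and let $\mathcal R$ be the family of subsets of $\{1,\dots,M\}$ of size one or two. Put
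\[
A=\CC^{q+1},\qquad A'=\CC^{\mathcal R}\ox\CC^M\ox\CC^{q+1},\qquad A_0=\CC^{\mathcal R}\ox\CC^q.
\]
Let $\rho=\sum_{r\in\mathcal R}p_r\proj r\ox\1_q$, where $p_r=\sqrt q$ if $|r|=1$ and $p_r=1$ if $|r|=2$. The normalization of $\rho$ plays no role. Define isometries $U_m:A_0\to A\ox A'$ by
\[
U_m\ket{r,j}=\begin{cases}\ket j\ket{r,m,0},&m\in r,\\ \ket0\ket{r,m,j},&m\notin r,\end{cases}\qquad(1\le j\le q).
\]
Put $\tau_{mm'}(Y)=\tr_A[(Y\ox\1)U_m\rho U_{m'}^\dagger]$, and define $S'_{q,M}$ by
\[
(S'_{q,M})^\perp=\operatorname{span}\{\tau_{mm'}(Y):\ Y\in S_q,\ m\ne m'\}.
\]
These operators are traceless and $\tau_{mm'}(Y)^\dagger=\tau_{m'm}(Y^\dagger)$, so this specifies a channel.

\begin{proposition}\label{prop:partner}
$\qt(S'_{q,M})\le2+2M/\sqrt q$.
\end{proposition}
\begin{proof}
Every $Y\in S_q$ satisfies $\sum_{j=1}^qY_{jj}=qY_{00}$. Hence
\[
\tau_{mm'}(Y)=\sum_rp_r\proj r\ox\ketbra m{m'}\ox
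\begin{cases}
qY_{00}\proj0,&m,m'\in r,\\
\sum_{j\ge1}Y_{0j}\ketbra0j,&m\in r,\ m'\notin r,\\
\sum_{j\ge1}Y_{j0}\ketbra j0,&m\notin r,\ m'\in r,\\
Y_{00}\sum_{j\ge1}\proj j,&m,m'\notin r.
\end{cases}
\]
Let $T\in(S'_{q,M})^\perp\ox\cL(R)$ with $\1+T\ge0$. Then $T=\bigoplus_rT^r$, where $T^r=[T^r_{mm'}]$ is an $M\times M$ block matrix with zero diagonal blocks. For each $m\ne m'$, the blocks $T^r_{mm'}$ are given by the formula above for a single $Y\in S_q\ox\cL(R)$ that does not depend on $r$. The $2\times2$ principal block submatrices of $\1+T^r$ show that $\|T^r_{mm'}\|_\infty\le1$.

Most blocks are much smaller. If $m,m'\notin r$, then
\[
\|T^r_{mm'}\|_\infty=\frac{p_r}q\big\|T^{\{m,m'\}}_{mm'}\big\|_\infty\le q^{-1/2}.
\]
If $|r|=2$ and $r\cap\{m,m'\}=\{i\}$, then $T^r_{mm'}=q^{-1/2}T^{\{i\}}_{mm'}$, which obeys the same bound. Let $T'$ retain only the other blocks, namely those with $r\subseteq\{m,m'\}$. Then $\|T-T'\|_\infty\le M/\sqrt q$.

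Each retained block of $T^r$ has exactly one index equal to $\min r$. Changing the sign of that block row and block column, for every $r$, shows that $T'$ is unitarily equivalent to $-T'$. Hence
\[
\lambda_{\max}(T)\le\lambda_{\max}(T')+\frac M{\sqrt q}=-\lambda_{\min}(T')+\frac M{\sqrt q}\le1+\frac{2M}{\sqrt q},
\]
and \eqref{eq:theta} gives the claim.
\end{proof}

\begin{theorem}\label{thm:joint}
For every $M\ge2$ and $\eps>0$ there are quantum channels with graphs $S$ and $S'$ such that
\[
\CE(S)=1,\qquad\CE(S')\le1+\eps,\qquad\CE(S\ox S')\ge\log M.
\]
\end{theorem}
\begin{proof}
Take $S=S_q$ and $S'=S'_{q,M}$ with $q$ large. The first two claims follow from Theorem~\ref{thm:onebit}, Proposition~\ref{prop:partner} and \eqref{eq:DSW}. For $Y\in S$, $Y'\in S'$ and $m\ne m'$,
\[
\tr[(Y\ox Y')U_m\rho U_{m'}^\dagger]=\tr[Y'\tau_{mm'}(Y)]=0.
\]
So $\rho/\tr\rho$ and $U_1,\dots,U_M$ form a code \eqref{eq:code} for $S\ox S'$.
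\end{proof}

\section{Discussions}
Theorem~\ref{thm:quantum} cannot be obtained from the simulation cost, or from any other bound that dominates the ordinary entanglement-assisted capacity $C_{\rm E}$. To see this, let $\cN$ be a channel from $A$ to $B$, with environment $C$, whose graph lies in $S$. Its complementary channel $\cN^c$ vanishes on $S^\perp$. Take a feasible $T$ in \eqref{eq:theta}, let $t=\|\1+T\|_\infty$, and let $\ket\phi$ be a top unit eigenvector. Then
\[
t\,(\cN^c\ox\id)(\proj\phi)\le d\,\cN^c(\1/d)\ox\1_R.
\]
On input $\phi$ the conditional entropy $H(R|C)$ is thus at least $\log(t/d)$. Since $I(R:B)=H(R)+H(R|C)\ge2H(R|C)$, we get
\[
C_{\rm E}(\cN)\ge2\log(\qt(S)/d).
\]
The negative weights in Proposition~\ref{prop:bound} are therefore essential once $\qt$ is much larger than $d$.

The quantum results are optimal in the following respects. By \eqref{eq:DSW}, neither the leading term $d^2$ nor the exponent $2$ in Theorem~\ref{thm:quantum} can be increased. In Theorems~\ref{thm:onebit} and~\ref{thm:joint}, no capacity can be lowered below one bit. Indeed, $\CE(S)<1$ forces $S=\cL(A)$. Such a channel has $\qt=1$, and it cannot help another channel because its input can be absorbed into $R$ in \eqref{eq:code}. We do not know whether a bounded capacity is compatible with $\qt=\Omega(d^2)$.

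We do not claim optimality for classical channels. With $N$ inputs and bounded capacity we obtain $\vartheta\ge2^{\Omega(\sqrt{\log N})}$, and it remains open whether $N^{\Omega(1)}$ is possible. It is also open whether the exponent $1/2$ in Theorem~\ref{thm:cube} can be raised, and how far the constant in Theorem~\ref{thm:classical} can be lowered.

\section{Conclusions}
The Lov\'asz number can be arbitrarily large on classical and quantum channels of fixed entanglement-assisted zero-error capacity. For quantum channels the gap $\log\qt-\CE$ can be $(2-o(1))\log d$, which is asymptotically the whole range allowed by the input dimension. The capacity also fails to be additive by an unbounded amount, even for two quantum channels that each carry about one bit.

\end{document}
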